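\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\def\Mb{\overline{\mathcal M}}
\def\Ch{\widehat C}
\def\Hur{\overline{\rm Hur}}
\def\Pic{{\rm Pic}}
\def\pt{\lambda_{PT}}
\def\Dd{D_{\rm deg}}
\def\dd{\delta_{\rm deg}}

\begin{document}

\title[Hodge norms and Prym-Tyurin classes]
{Hodge norms, Prym-Tyurin classes and the divisor of degenerate differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korotkin, Sauvaget and Zograf computed the Prym-Tyurin classes, and the class
of the locus of differentials with a multiple zero, on the projectivized space
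of $n$-differentials on stable curves. We give a short proof of their theorem.
The Prym-Tyurin bundles are extended across every divisor by a single criterion,
logarithmic growth of the Hodge norm, so that no degenerate covering has to be
described. We also show that one sign in the original statement must be reversed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The space of $n$-differentials}

Fix $g,n\geq2$ and put $N=n(2g-2)$. Let $\pi$ be the universal curve over the
stack $\Mb_g$ of stable complex curves, $\omega$ its relative dualizing sheaf,
and $K=c_1(\omega)$. The vector bundle $\Omega^{(j)}=\pi_*\omega^{j}$ has rank
$g$ for $j=1$ and $(2j-1)(g-1)$ for $j\geq2$. Write
$\lambda_j=c_1(\Omega^{(j)})$ and $\lambda=\lambda_1$, and let
$\delta=\sum_{i=0}^{[g/2]}\delta_i$ be the sum of the classes of the boundary
divisors $D_i$. Picard and Chow groups are taken with rational coefficients.
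Mumford's formulas \cite[Theorem 5.10]{Mum} read
\begin{equation}\label{mumford}
\pi_*K^2=12\lambda-\delta,\qquad
\lambda_{k+1}=(6k^2+6k+1)\lambda-\frac{k(k+1)}2\,\delta\quad(k\geq0).
\end{equation}

Let $P\to\Mb_g$ be the bundle of lines in $\Omega^{(n)}$. It is a smooth stack
of dimension $2g-3+N$. Its points are pairs $(C,w)$, where $w$ is a nonzero
section of $\omega_C^n$ taken up to a scalar. Let $L$ be the tautological line
bundle, with fiber $\mathbb Cw$, and put $\psi=c_1(L)$. Objects pulled back from
$\Mb_g$ to $P$ keep their names.

\subsection{Degenerate differentials}

Let $P^\circ\subset P$ be the open locus where $C$ is smooth and the zeros of $w$
are simple. More generally, prescribing the orders of the zeros on a smooth curve
defines a stratum of $P$. By \cite[Theorem 1.1]{BCGGM} (see also \cite{Sch}), a
component of a stratum with $m$ distinct zeros has dimension
\begin{equation}\label{dim}
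\begin{cases}
2g-2+m&\text{if it consists of $n$th powers of abelian differentials,}\\
2g-3+m&\text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}\label{defdeg}
The divisor $\Dd$ is the closure of the stratum $(2,1,\dots,1)$. When $g=n=2$
one adds to it twice the closure of the locus of squares of abelian
differentials. The class of $\Dd$ is denoted by $\dd$.
\end{definition}

\subsection{Canonical coverings and Prym-Tyurin classes}

A pair $(C,w)\in P^\circ$ determines a smooth $n$-sheeted covering
$$
f:\Ch=\{(x,v)\mid v\in T_x^*C,\ v^n=w(x)\}\longrightarrow C.
$$
It carries an abelian differential $v$ with $v^n=f^*w$ and a deck transformation
$\sigma$ with $\sigma^*v=\rho v$, where $\rho=e^{2\pi\sqrt{-1}/n}$. The pair
$(f,\sigma)$ is a point of the proper stack $\Hur$ of admissible cyclic
coverings \cite{HM}. On $\Hur$, the Hodge bundle of the stable model of $\Ch$ is
the direct sum of the eigenbundles $\Lambda^{(j)}$, $j\in\mathbb Z/n$, where
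$\sigma^*$ acts on $\Lambda^{(j)}$ by $\rho^j$.

Let $h$ be the resulting map from $P^\circ$ to the coarse space of $\Hur$. Since
$P$ is smooth and the target is proper, $h$ extends to the complement of a closed
substack of codimension at least $2$. Removing such a substack does not change
$\Pic(P)$. A power of $\det\Lambda^{(j)}$ descends to the coarse space, so the
following definition makes sense.

\begin{definition}
The \emph{Prym-Tyurin classes} are $\pt^{(j)}=h^*c_1(\Lambda^{(j)})\in\Pic(P)$.
\end{definition}

These are the classes of \cite[Section 1.5]{KSZ}. There $c_1(\Lambda^{(j)})$ is
pulled back to the closure of the graph of $h$. It is then transferred to $P$ by
the projection, which is an isomorphism of coarse spaces away from codimension
$2$ in $P$. This operation is $h^*$.

\subsection{Statement of the results}

For $0\leq k\leq n-1$ put
$$
c_k=\max\Bigl(0,\frac{2k-n}{2n}\Bigr).
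$$

\begin{theorem}\label{main}
For all $g,n\geq2$ and $0\leq k\leq n-1$, the following relations hold in $\Pic(P)$:
\begin{align}
\dd&=12n(n+1)\lambda-2(g-1)(2n+1)\psi-n(n+1)\delta,\label{A}\\
\pt^{(n-k)}&=(6k^2+6k+1)\lambda-\frac{g-1}n\,k(2k+1)\psi
-\frac{k(k+1)}2\,\delta-c_k\,\dd.\label{B}
\end{align}
\end{theorem}

\begin{remark}
This is the main theorem of Korotkin, Sauvaget and Zograf
\cite[Section 1.6]{KSZ}, except that the last term of \eqref{B} is printed there
as $+c_k\dd$. The two statements coincide for $2k\leq n$. For $2k>n$ the printed
one is false. Section~\ref{sign} locates the slip and confirms our sign by an
independent argument.
\end{remark}

\subsection{Strategy of the proof}

Formula \eqref{A} is proved in \cite{KSZ} both with the Bergman tau function and
by a Chern class computation, which is credited there to an approach of Zvonkine
developed in \cite{Sau}. Another derivation is in the appendix of \cite{GK}. We
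use the Chern class computation of \cite{KSZ}. Our only change is to discard a
locus of codimension $2$ first, which removes the case analysis at the boundary.

The main simplification concerns \eqref{B}. The case $n=2$ goes back to
\cite{KZ}. For general $n$ the only earlier argument known to us is that of
\cite[Sections 2 and 5]{KSZ}. It describes the local stack structure of the
closure of the graph of $h$, and the limit covering over each divisor. It then
finds the eigendifferentials on the components of the limit, separately for odd
and even $n$, and extends them to nearby curves.

We keep from \cite{KSZ} the map $u\mapsto q=v^ku$, which identifies
$\Lambda^{(n-k)}$ with the space of $(k+1)$-differentials on $C$. All the steps
just listed are replaced by two observations.
\begin{itemize}
\item A family of abelian differentials $u$ extends to the stable limit exactly
when $\int|u|^2$ grows at most logarithmically. One can apply this test without
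knowing the limit curve.
\item We have $\int_{\Ch}|u|^2=n\int_C|q|^2|w|^{-2k/n}$. Thus $c_k$ is read off
from the integral $\int_{|\zeta|<1}|\zeta^2-t|^{-2k/n}|d\zeta|^2$, which is
estimated by rescaling $\zeta$.
\end{itemize}

\begin{remark}
Characterizing extensions of Hodge bundles by growth of norms is a classical idea
\cite{Schmid}. Its closest use known to us is in \cite[Section 2.3]{EFM}, where
the $L^2$ metric measures the change of the Hodge line bundle of a Calabi-Yau
family under semistable reduction. We prove the elementary case that we need.
Apart from textbook facts, the proof of Theorem~\ref{main} uses only
\eqref{mumford}, \eqref{dim} and the properness of $\Hur$.
\end{remark}

\noindent{\bf Plan of the paper.} Section~\ref{local} describes $P$ in
codimension one. Formula \eqref{A} is proved in Section~\ref{secA} and Formula
\eqref{B} in Section~\ref{secB}.

\section{The space of $n$-differentials in codimension one}\label{local}

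The two lemmas of this section are standard; compare \cite[Section 2.2]{KSZ}.

\begin{lemma}\label{generic}
There is an open substack $U\supset P^\circ$ of $P$, with complement of
codimension at least $2$, on which $h$ is defined and such that every point of
$U\setminus P^\circ$ is of one of two types:
\begin{itemize}
\item[(a)] $C$ is nodal, and the zeros of the section $w$ of $\omega_C^n$ are
simple and avoid the nodes;
\item[(b)] $C$ is smooth, and either $w$ has type $(2,1,\dots,1)$, or $g=n=2$
and $w$ is a square of type $(2,2)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{dim}, a component of a stratum has codimension $N-m$ unless it consists
of $n$th powers. In that case $m\leq2g-2$, and the codimension is
$N-m-1\geq(n-1)(2g-2)-1$. So the components of codimension $1$ are those in (b).

Each $D_i\subset P$ is irreducible and (a) is an open condition on it, so it
remains to find one point of type (a) in $D_i$. Recall that a line bundle of
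degree at least $2\gamma$ on an irreducible smooth or nodal curve of arithmetic
genus $\gamma$ has no base points. Let $C\in D_i$ have one node. For $i=0$ this
fact applies to $\omega_C^n$, and Bertini's theorem provides $w$. For $i>0$ it
applies on each component, where the genus is some $\gamma\geq1$ and the degree
is $n(2\gamma-1)$. Take a general section on each component, and rescale one of
them so that they agree at the node.
\end{proof}

From now on we work over $U$. Local statements refer to \'etale charts of $U$
over which $L$ is trivialized.

\begin{lemma}\label{normal}
Let $x$ be a double zero of a differential $(C,w_0)$ of type {\rm(b)}. Near $x$
the universal differential has the form
\begin{equation}\label{form}
w=\varepsilon\cdot(\zeta^2-t)\,d\zeta^n,
\end{equation}
where $\zeta$ is a coordinate along the fibers, $\varepsilon$ is invertible, and
$t$ is a function on the base with $t=0$ and $dt\neq0$ at $(C,w_0)$.
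\end{lemma}

\begin{proof}
To get \eqref{form}, apply the Weierstrass preparation theorem and complete the
square. Choose $w_1\in H^0(C,\omega_C^n)$ with $w_1(x)\neq0$, and evaluate
\eqref{form} at the fixed point $x$ along the path $(C,w_0+\tau w_1)$. The left
side has a simple zero at $\tau=0$, whereas $\zeta(x)^2=O(\tau^2)$. Hence
$dt/d\tau\neq0$.
\end{proof}

In particular, at a general point of a component of $\Dd$, the function $t$ of
any double zero is a reduced equation of that component.

\section{Computation of $\dd$}\label{secA}

On the universal curve over $U$, the differential $w$ is a section of
$\omega^n\otimes L^{-1}$. Its divisor of zeros $Z$ avoids the nodes, so the
derivative of $w$ along the fibers is a well-defined section of
$\omega^{n+1}\otimes L^{-1}$ on $Z$. Let $R\subset Z$ be the zero scheme of this
section. It is supported at the double zeros.

In the coordinates \eqref{form}, $R$ is given by $\zeta^2-t=2\zeta=0$, that is,
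by $\zeta=t=0$. Thus $R$ is smooth of codimension $2$, and near each double zero
it maps isomorphically onto $\{t=0\}$. The coefficient of a component of $\Dd$ in
$\pi_*[R]$ is therefore the number of double zeros at its general point. This
number is $2$ for the squares when $g=n=2$ and $1$ otherwise, as in
Definition~\ref{defdeg}. Consequently
$$
\dd=\pi_*[R]=\pi_*\bigl((nK-\psi)((n+1)K-\psi)\bigr)
=n(n+1)\,\pi_*K^2-(2n+1)(2g-2)\psi.
$$
By \eqref{mumford}, this is \eqref{A}. \qed

\section{Prym-Tyurin differentials and their Hodge norms}\label{secB}

Throughout this section $0\leq k\leq n-1$.

\subsection{Passing from $\Ch$ to $C$}

For $q\in H^0(C,\omega_C^{k+1})$ put
$$
\|q\|^2=\int_C|q|^2\,|w|^{-2k/n}.
$$
The integrand is an area form. For $k=0$ it does not involve $w$, and $\|\cdot\|$
is the Hodge norm of abelian differentials, which we also use on $\Ch$.

\begin{lemma}\label{iso}
For $(C,w)\in P^\circ$, the relation $f^*q=v^ku$ defines an isomorphism
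$\Phi:u\mapsto q$ from the fiber of $\Lambda^{(n-k)}$ onto
$H^0(C,\omega_C^{k+1})$, and $\|u\|^2=n\|q\|^2$.
\end{lemma}

\begin{proof}
The product $v^ku$ is $\sigma$-invariant exactly when $\sigma^*u=\rho^{n-k}u$.
So the relation is a bijection between meromorphic $u$ with this property and
meromorphic $q$. Away from the zeros of $w$ it preserves holomorphy in both
directions. Near a zero choose coordinates in which $f$ is $\zeta=\xi^n$. Then
$v$ is $\xi\,f^*d\zeta$ times a unit. If $q=a(\zeta)\,d\zeta^{k+1}$, then $u$ is
$a(\xi^n)\,\xi^{n-1-k}d\xi$ times a unit. As $0\leq n-1-k<n$, this is holomorphic
if and only if $a$ is. The norm identity follows from $|v|=f^*|w|^{1/n}$.
\end{proof}

\subsection{Asymptotics of the norm}

Let $C_s$ be a family of stable curves over a small disk $\Delta$, smooth for
$s\neq0$. If $k>0$, suppose we are also given a holomorphic family $w_s$, with
$(C_0,w_0)\in U$ and $(C_s,w_s)\in P^\circ$ for $s\neq0$. If $k=0$, no
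$n$-differential is needed and the genus is arbitrary. Call a holomorphic family
$q_s\in H^0(C_s,\omega^{k+1})$, $s\neq0$, \emph{moderate} if
$\|q_s\|^2=O(\log|s|^{-1})$ as $s\to0$.

\begin{lemma}\label{growth}
The family $q$ is moderate if and only if both of the following hold:
\begin{itemize}
\item[(i)] $q$ extends to a holomorphic section of $\Omega^{(k+1)}$ over $\Delta$;
\item[(ii)] if $2k>n$, then $a(0,s)=O(|t(s)|^{c_k})$ at each double zero of
$w_0$, where $q=a(\zeta,s)\,d\zeta^{k+1}$ in the coordinates \eqref{form}.
\end{itemize}
In particular, for $k=0$, a family of abelian differentials is moderate if and
only if it extends to a section of the Hodge bundle.
\end{lemma}

\begin{proof}
We first show that a moderate family satisfies (i). Write $q=\sum b_i(s)q_i$ in a
frame $q_i$ of $\Omega^{(k+1)}$ over $\Delta$. In every component of $C_0$ choose
a closed coordinate disk that avoids the nodes and the zeros of $w_0$, and extend
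these disks to the nearby fibers. Integrating over the disks alone gives a Gram
matrix of the $q_i$ that is continuous in $s$. It is positive definite at $s=0$,
since a section that vanishes on all the disks vanishes on $C_0$. Therefore
$\sum|b_i(s)|^2=O(\|q_s\|^2)$. If $q$ is moderate, the singularities of the $b_i$
are removable.

Now assume (i). Cover $C_0$ by finitely many small charts of the total space.
Then $q$ is moderate exactly when every chart contributes $O(\log|s|^{-1})$ to
$\|q_s\|^2$. There are three kinds of charts.

\emph{A smooth point that is not a double zero.} For a suitable coordinate
$\zeta$ the integrand is $O(|\zeta|^{-2k/n})\,|d\zeta|^2$. The contribution is
bounded, because $k<n$.

\emph{A node $xy=s^p$.} Here $\omega$ is generated by $dx/x$, and $w$ generates
$\omega^n$. The contribution is at most a constant times
$\int_{|s|^p<|x|<1}|dx/x|^2=2\pi p\log|s|^{-1}$.

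\emph{A double zero.} For $j=0,1$ put $\beta=j+1-2k/n$. The substitution
$\zeta=\sqrt t\,z$ gives
$$
I_j:=\int_{|\zeta|<1}\frac{|\zeta|^{2j}\,|d\zeta|^2}{|\zeta^2-t|^{2k/n}}
=|t|^{\beta}\int_{|z|<|t|^{-1/2}}\frac{|z|^{2j}\,|dz|^2}{|z^2-1|^{2k/n}}
\asymp
\begin{cases}
1,&\beta>0,\\
\log|t|^{-1},&\beta=0,\\
|t|^{\beta},&\beta<0.
\end{cases}
$$
Indeed, the last integrand is locally integrable and is asymptotic to
$|z|^{2\beta-2}$ at infinity. In particular $I_1$ is bounded. Since
$a(\zeta,s)=a(0,s)+O(|\zeta|)$, the triangle inequality in $L^2$ shows that the
chart contributes $O(\log|s|^{-1})$ if and only if
$$
|a(0,s)|^2\,I_0=O(\log|s|^{-1}).
$$
The function $t(s)$ is holomorphic and not identically zero, so for $2k\leq n$
this always holds. For $2k>n$ the left side is comparable to
$|a(0,s)|^2|t(s)|^{-2c_k}$. This is either zero or comparable to a power of
$|s|$, so it is $O(\log|s|^{-1})$ exactly when it is bounded. This is
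condition (ii).
\end{proof}

\subsection{The divisor of $\det\Phi$}

Let $r$ be the rank of $\Omega^{(k+1)}$, so that $kr=(g-1)k(2k+1)$. By
\eqref{mumford}, the next proposition is Formula \eqref{B}. It completes the
proof of Theorem~\ref{main}.

\begin{proposition}\label{det}
In $\Pic(P)$ we have $\lambda_{k+1}-\frac{kr}n\,\psi-\pt^{(n-k)}=c_k\,\dd$.
\end{proposition}

\begin{proof}
Choose a positive multiple $e$ of $n$ such that $(\det\Lambda^{(n-k)})^e$
descends to the coarse space of $\Hur$. Replacing $w$ by $\alpha^nw$ multiplies
$v$ by $\alpha$, and $(\det\Phi)^e$ by $(\alpha^n)^{ekr/n}$. Hence
$F=(\det\Phi)^e$ is a rational section over $U$ of
$$
(\det\Omega^{(k+1)})^e\otimes L^{-ekr/n}\otimes h^*(\det\Lambda^{(n-k)})^{-e}.
$$
By Lemma~\ref{iso} it has no zeros or poles on $P^\circ$. We must show that
${\rm div}\,F=e\,c_k\Dd$.

Let $D$ be one of the $D_i$ or a component of $\Dd$. In a chart, take a germ of
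an algebraic curve transverse to $D$ at a general point. Since $\Hur$ is proper,
after a base change of some order $d$ the canonical coverings extend to a family
of admissible coverings over the resulting disk $\Delta$. We may assume that $2n$
divides $d$, so that $dc_k$ is an integer.

Apply Lemma~\ref{growth} to the stable models of the curves $\Ch_s$ (with $k=0$),
and then to $(C_s,w_s)$. For a section $u$ of $\Lambda^{(n-k)}$ over
$\Delta\setminus\{0\}$ we obtain, using Lemma~\ref{iso} in the middle step,
$$
u\text{ extends}\iff u\text{ is moderate}\iff\Phi(u)\text{ is moderate}
\iff\Phi(u)\text{ satisfies (i), (ii)}.
$$
So $\Phi$ identifies the germs at $s=0$ of sections of $\Lambda^{(n-k)}$ with the
germs of sections of $\Omega^{(k+1)}$ that satisfy (ii).

If $D=D_i$ or $2k\leq n$, condition (ii) is empty and ${\rm ord}_DF=0$. This
includes every case with $n=2$.

Otherwise $D=\Dd$, and $w_0$ has exactly one double zero. By Lemma~\ref{normal},
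$t(s)$ vanishes to order $d$. So (ii) says that $q$ is in the kernel of the map
$$
q\longmapsto a(0,s)\in\mathbb C\{s\}/(s^{dc_k}).
$$
This map is onto, because $k\geq1$ and so $\omega_{C_0}^{k+1}$ has no base
points. Thus the cokernel of $\Phi$ has length $dc_k$, and $\det\Phi$ vanishes to
that order at $s=0$. It follows that $d\cdot{\rm ord}_DF=e\,d\,c_k$.
\end{proof}

\subsection{The sign of the last term}\label{sign}

By \eqref{A}, the class $\dd$ has degree $2(g-1)(2n+1)\neq0$ on a line in a fiber
of $P\to\Mb_g$. Hence, for $2k>n$, Formula \eqref{B} becomes false if $-c_k$ is
replaced by $+c_k$. The vanishing of $\det\Phi$ along $\Dd$ is also found in
\cite[Lemma 5.4]{KSZ}. The slip is in the corollary drawn from that lemma, where
the divisor of zeros is added to the class of the target of $\Phi$ instead of
being subtracted from it. With the correct sign the answer is symmetric.

\begin{corollary}
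For $1\leq k\leq n/2$,
$$
\pt^{(k)}=\pt^{(n-k)}
=(6k^2+6k+1)\lambda-\frac{g-1}n\,k(2k+1)\psi-\frac{k(k+1)}2\,\delta.
$$
\end{corollary}

\begin{proof}
Denote the right side by $E_k$. By \eqref{A},
$$
E_{n-k}-E_k=(n-2k)\Bigl(\frac{n+1}2(12\lambda-\delta)
-\frac{(g-1)(2n+1)}n\,\psi\Bigr)=c_{n-k}\,\dd.
$$
Now apply \eqref{B} to $k$ and to $n-k$.
\end{proof}

\begin{remark}
This symmetry gives an independent check of the sign. By the equivariant Mumford
relation \cite[Section 3]{BGP}, in a family of nodal curves with a
$\mathbb Z/n$-action, the eigenbundles of the Hodge bundle with conjugate
eigenvalues have the same first Chern class in rational cohomology. Take $g=2$,
$n=3$ and a general line in a general fiber of $P\to\Mb_g$. The line lies in $U$,
and a finite cover of it maps to $\Hur$, so $\pt^{(1)}$ and $\pt^{(2)}$ must have
equal degrees on it. Formula \eqref{B} gives $\deg\pt^{(2)}=1$ and
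$\deg\pt^{(1)}=\frac{10}3-\frac{14}6=1$. The opposite sign would give
$\deg\pt^{(1)}=\frac{17}3$.
\end{remark}

\end{document}
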